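\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Optimal local resilience of an almost spanning $k$-cycle\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
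\maketitle

\begin{abstract}
Koml\'os, S\'ark\"ozy, and Szemer\'edi proved that, for large $n$, minimum degree $kn/(k+1)$ forces the $k$-th power of a Hamilton cycle. \v{S}kori\'c, Steger, and Truji\'c transferred this theorem to subgraphs of $G_{n,p}$ for $p\ge C(\log n/n)^{1/k}$, leaving $o(n)$ vertices uncovered.

We prove that for all $k\ge2$ and $\alpha>0$ there is a constant $C$ such that, if $p\ge Cn^{-1/k}$, then w.h.p.\ every spanning subgraph of $G_{n,p}$ with minimum degree at least $(k/(k+1)+\alpha)np$ contains the $k$-th power of a cycle on all but at most $Cp^{-2}$ vertices.

The constant $k/(k+1)$ is best possible, and both the range of $p$ and the number of uncovered vertices are optimal up to the value of $C$.
\end{abstract}

\section{Introduction}

The \emph{$k$-th power of a cycle}, or \emph{$k$-cycle}, is the graph in which two vertices of a cycle are adjacent whenever they are at most $k$ apart along it. By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle. P\'osa and Seymour conjectured the corresponding bound for higher powers, and for large graphs this is now a theorem.

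\begin{theorem}[Koml\'os, S\'ark\"ozy, Szemer\'edi~\cite{KSS}]
For every $k$ and all sufficiently large $n$, each $n$-vertex graph with minimum degree at least $kn/(k+1)$ has a spanning $k$-cycle.
\end{theorem}

Such a result describes how much damage the complete graph can take at each vertex before it loses a property. Sudakov and Vu~\cite{SV} initiated the systematic study of this question for other host graphs.

\begin{definition}[Local resilience]
The \emph{local resilience} of a graph with respect to an increasing property is the least $r$ for which the property can be destroyed by deleting at most an $r$-fraction of the edges at every vertex.
\end{definition}

Our host is the binomial random graph $G_{n,p}$. Lee and Sudakov~\cite{LS} showed that, with high probability (w.h.p.), its local resilience with respect to Hamiltonicity is $1/2+o(1)$ when $p\gg\log n/n$. For $k\ge2$ the threshold for a spanning $k$-cycle is $n^{-1/k}$. For $k\ge3$ this follows from a theorem of Riordan~\cite{Riordan}, as noted by K\"uhn and Osthus~\cite{KO}, and for $k=2$ it is due to Kahn, Narayanan, and Park~\cite{KNP}. A resilience theorem for $k\ge2$ has to leave some vertices out. Huang, Lee, and Sudakov~\cite{HLS} and Balogh, Lee, and Samotij~\cite{BLS} showed that deleting a small fraction of the edges at each vertex can leave $\Omega(p^{-2})$ vertices in no triangle.

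Two incomparable results are known. Improving on Noever and Steger~\cite{NoS}, \v{S}kori\'c, Steger, and Truji\'c~\cite{SST} proved that for $p\ge C(\log n/n)^{1/k}$ minimum degree $(k/(k+1)+\alpha)np$ gives a $k$-cycle on $(1-\eps)n$ vertices. The sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller, and Taraz~\cite{ABET} leaves only $O(p^{-2})$ vertices uncovered, but needs $p\ge C(\log n/n)^{1/(2k)}$. The recent theorem of Allen, B\"ottcher, Kohayakawa, and Neve~\cite{ABKN} on general bounded degree subgraphs needs the same density. For $k=2$, Fischer, \v{S}kori\'c, Steger, and Truji\'c~\cite{FSST} found a spanning $2$-cycle when $p\ge Cn^{-1/2}\log^3n$, under a hypothesis on triangles. For triangle tilings, the optimal density and the optimal leftover were obtained together in~\cite{BLS,NS}.

We obtain both together for $k$-cycles.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ and every $\alpha>0$ there is a constant $C$ such that the following holds w.h.p.\ if $p\ge Cn^{-1/k}$. Every spanning subgraph of $G_{n,p}$ with minimum degree at least $(\frac{k}{k+1}+\alpha)np$ contains the $k$-th power of a cycle on at least $n-Cp^{-2}$ vertices.
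\end{theorem}

This removes the logarithm from the main theorem of~\cite{SST} and reduces its leftover from $\eps n$ to $O(p^{-2})$, which is $O(n^{2/k})$. Unlike~\cite{SST}, we do not estimate the failure probability. For $p\ll n^{-1/k}$ there is w.h.p.\ no $k$-cycle of linear length in $G_{n,p}$. An unbalanced $(k+1)$-partite subgraph shows that $k/(k+1)$ cannot be lowered, and the leftover is optimal by~\cite{BLS,HLS}.

The main new ingredient is an analytic criterion for a Markov chain to have a trajectory that visits almost every vertex exactly once (Lemma~\ref{lem:long}). Its proof expands a generating polynomial around the all-ones point. In this it is related to McCullagh's expansion of the permanent~\cite{McC} and to Barvinok's use of truncated Taylor series in zero-free regions~\cite{Bar}. From~\cite{SST} we take a regularity inheritance lemma and a halving argument. The use of reservoirs and absorbing sets goes back to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.

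Section~\ref{sec:prelim} collects properties of cliques in random graphs. In Section~\ref{sec:reg} we use sparse regularity to connect cliques and to find a spectral gap. Section~\ref{sec:main} contains the three main lemmas and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge2$ and write $\Gamma=G_{n,p}$. Subgraphs of $\Gamma$ are spanning. We write $N_H(J)$ for the common neighbourhood of $J$ in $H$, with $N(J)=N_\Gamma(J)$ and $N(\varnothing)=V(\Gamma)$. The number of ordered adjacent pairs in $S\times S'$ is $e(S,S')$. Between constants, $a\ll b$ means that $a$ is sufficiently small in terms of $b$ and $k$. Implicit constants may always depend on $k$. We ignore immaterial rounding.

\begin{theorem}[{\cite[Theorem 7]{ABET}}]\label{thm:ABET}
For $\gamma>0$, $\Delta\ge2$, $r\ge1$ there are $\beta,C>0$ such that the following holds w.h.p.\ if $p\ge C(\log n/n)^{1/\Delta}$. Every $G\subseteq\Gamma$ with $\delta(G)\ge(1-1/r+\gamma)np$ contains every $r$-colourable $n$-vertex graph with maximum degree at most $\Delta$, bandwidth at most $\beta n$, and at least $Cp^{-2}$ vertices in no triangle.
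\end{theorem}

Apply this to a $k$-cycle whose length is divisible by $k+1$, together with isolated vertices. This proves Theorem~\ref{thm:main} for $p>n^{-1/(3k)}$, so from now on we assume $p\le n^{-1/(3k)}$. Put
\[
n_j=np^j,\qquad d=n_k=np^k,\qquad M=n_0n_1\cdots n_{k-1}.
\]
\emph{Every lemma about $\Gamma$ below asserts that, if $d$ is sufficiently large in terms of the constants in its statement, then w.h.p.\ the conclusion holds for all choices of the subgraphs and sets involved.}

A \emph{$k$-walk} is a sequence of vertices in which any two at most $k$ positions apart are adjacent. It is a \emph{$k$-path} if its vertices are distinct. A \emph{state} is an ordered $k$-clique. A $k$-path with $k+s$ vertices has $s$ \emph{steps} and goes from its first state to its last state; its remaining vertices form its \emph{interior}. If $v_1,\dots,v_{k+1}$ form a clique, then $(v_2,\dots,v_{k+1})$ is a \emph{child} of $(v_1,\dots,v_k)$. For a set $\cE$ of states, $\partial_c\cE$ is the set of states of $\Gamma$ with at least $cd$ children in $\cE$. Suppose that we start from a state outside $\partial_c^j\cE$ and move $j$ times to a random child, no child ever having probability above $K/d$. Then, by induction on $j$,
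\begin{equation}\label{eq:hit}
\Pr[\text{we end in }\cE]\le jcK.
\end{equation}

A \emph{$k$-tree} is grown from one state, its first \emph{node}. In each step we pick a node with fewer than two children so far, join a new vertex to its $k$ vertices, and declare the resulting child a node. A $k$-tree has maximum degree $O(1)$. There are at most $4^s$ shapes with $s$ steps, and each occurs at most $Md^s$ times in $\Gamma$ in expectation. A \emph{chord} is an edge of $\Gamma$ between two vertices of the $k$-tree which is not one of its edges. A $k$-path or $k$-tree is \emph{short} if it has at most $C_0\log n$ vertices, where $C_0=C_0(k)$ is a sufficiently large constant.

Besides the inequalities of Chernoff and Harris we need two concentration results. First, if $\Phi(\Gamma)$ changes by at most $b$ when one edge is changed, then (see~\cite{Warnke})
\begin{equation}\label{eq:bdd}
\Pr[\Phi\le\E\Phi-t]\le\exp\big(-t^2/(n^2pb^2+bt)\big).
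\end{equation}
Second, suppose that a probability measure on a convex subset of a Euclidean space has density $e^{-V}$ with $\operatorname{Hess}V\succeq c\,\mathrm{Id}$. If a set $\Omega$ has measure at least $1/2$, then (see~\cite[Section 2.2]{Ledoux})
\begin{equation}\label{eq:gauss}
\E\exp\big(c\operatorname{dist}(\cdot,\Omega)^2/4\big)\le2.
\end{equation}

\subsection{Subgraph counting in random graphs}

An ordered $(k+1)$-clique is \emph{tangled} if, for some $s\le\log n$, it extends by $s$ further steps to more than $4^s\sqrt p\,d^s$ different $k$-trees with a chord.

\begin{lemma}\label{lem:random}
Let $\theta>0$. The following hold, where $J$ is any clique of $\Gamma$ and $j=|J|$.
\begin{enumerate}[(i)]
\item $|N(J)|=(1\pm\theta)n_j$ if $j<k$, and $|N(J)|\le d\log n$ if $j=k$.
\item If $j<k$ and $S,S'\subseteq N(J)$, then $\big|e(S,S')-p|S||S'|\big|\le\theta n_{j+1}\max\{|S|,|S'|\}$.
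\item If $j\le1$ and $S\subseteq N(J)$, then all but $O(\theta^{-2}p^{-1})$ vertices of $N(J)$ have $p|S|\pm\theta n_{j+1}$ neighbours in $S$.
\item If $F$ is a $k$-tree or a disjoint union of two, with at most $2C_0\log n$ vertices, then each vertex of $F$ has at most $2\sqrt d$ neighbours in $V(F)$.
\item For each $s$, at most $n^{o(1)}pMd^s$ short $k$-paths with $s$ steps have a chord. At most $\theta Md$ ordered $(k+1)$-cliques are tangled.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Chernoff's inequality, since $n_{k-1}\ge n^{1/(3k)}$. For (ii) and (iii), expose $N(J)$ first. Then $e(S,S')$ is a sum of independent variables in $[0,2]$.

In (ii) there are at most $(2en_j/s)^{2s}$ pairs with $\max\{|S|,|S'|\}=s$. If $s\ge\theta^2n_j/100$, a pair fails with probability $\exp(-\Omega(\theta^2ds))$. For smaller $s$ only the upper bound can fail, and it does so with probability at most
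\[
(es/(\theta n_j))^{\theta n_{j+1}s/2}\le(s/n_j)^{\theta ds/4}.
\]
Both estimates survive the union bound. If (iii) fails, there is a set $S'$ of $K\theta^{-2}p^{-1}$ vertices deviating in the same direction, where $K$ is a large constant. For given $S,S'$ this has probability $\exp(-\Omega(Kn_j))$, and there are at most $16^{n_j}$ pairs.

The expected number of graphs $F$ as in (iv) with at least $\sqrt d$ chords is at most $n^{O(1)}(4d)^{2C_0\log n}(n^{o(1)}p)^{\sqrt d}=o(1)$, which gives (iv). A chord costs a factor $O(p\log^2n)$ in the expected number of short $k$-trees, so (v) follows from Markov's inequality.
\end{proof}

In particular, $\Gamma$ has at most $2M$ states. In the next lemma it matters that the number of exceptions is proportional to $|S|$, however small $S$ is.

\begin{lemma}\label{lem:sample}
Let $\theta>0$ and $0\le j<i\le k$. Let $J$ be a $j$-clique and $S\subseteq N(J)$. At most $\theta|S|n_{j+1}\cdots n_{i-1}$ sequences of $i-j$ vertices extend $J$ to a clique $J'$ with $\big||N(J')\cap S|-p^{i-j}|S|\big|>\theta n_i$.
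\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:random} with parameter $\theta_1^2$, where $\theta_1\ll\theta$. Let $S'$ consist of the vertices of $N(J)$ with more than $p|S|+\theta_1n_{j+1}$ neighbours in $S$. Then $\theta_1|S'|\le\theta_1^2\max\{|S|,|S'|\}$, so $|S'|\le\theta_1|S|$. The same holds for deviations downwards.

Now add the vertices one at a time. If $J'$ is exceptional, then for some intermediate clique $J''$, of size $l$ say, the next vertex is among the at most $2\theta_1|S\cap N(J'')|$ vertices that deviate for $J''$ and $S\cap N(J'')$. Choosing the element of $S$ first shows that $\sum_{J''}|S\cap N(J'')|=O(|S|n_{j+1}\cdots n_l)$. The later vertices can be chosen in $O(n_{l+1}\cdots n_{i-1})$ ways.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $c_0,\theta>0$ and $c\in[c_0,1]$. Every set $\cE$ of states satisfies $|\partial_c\cE|\le9|\cE|/c$. If $|\cE|<(c/4)^kM$, then $|\partial_c^k\cE|\le\theta|\cE|$.
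\end{lemma}

\begin{proof}
Put $\cH_k=\cE$. For $j<k$, let $\cH_j$ consist of the ordered $j$-cliques $J$ for which $S_J=\{v:(J,v)\in\cH_{j+1}\}$ has size at least $cn_j/4$. Then $|\cH_j|\le4|\cH_{j+1}|/(cn_j)$. Let $\cH_j^*$ be the set of states whose last $j$ vertices form a member of $\cH_j$.

A state in $\partial_{c/2}\cH_{j+1}^*\setminus\cH_j^*$ ending in $J$ has at least $cd/2$ common neighbours in $S_J$, although $p^{k-j}|S_J|<cd/4$. By Lemma~\ref{lem:sample}, summed over $J$, there are at most $\theta_1|\cE|$ such states, where we may take $\theta_1\ll\theta,c_0$. The case $j=k-1$ gives $|\partial_{c/2}\cE|\le9|\cE|/c$ for every $\cE$. Since $\partial_c(\cA\cup\cB)\subseteq\partial_{c/2}\cA\cup\partial_{c/2}\cB$, induction gives $|\partial_c^i\cE\setminus\cH^*_{k-i}|\le(10/c)^i\theta_1|\cE|$ for $i\le k$. If $|\cE|<(c/4)^kM$, then $\cH_0$ is empty, and the second assertion follows.
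\end{proof}

Call a vertex set $R$ \emph{$\delta$-full} in $H\subseteq\Gamma$ if every vertex of $\Gamma$ has at most $\delta|R|p$ neighbours in $R$ in the graph $\Gamma-H$. The \emph{faces} of a family of cliques are obtained by omitting one vertex from a member. The next lemma is the source of the term $p^{-2}$.

\begin{lemma}\label{lem:link}
For $\rho>0$ there are $c,C_1>0$ such that the following holds. Let $R$ be $\frac2{2k+1}$-full in $H$, with $|R|\ge\rho n$. For all but $C_1p^{-2}$ vertices $w$ there is a family $\cF_w$ of $k$-cliques of $H[N_H(w)\cap R]$ with at least $cM/n$ faces, each lying in at least $cd$ members.
\end{lemma}

\begin{proof}
Let $\delta=2/(2k+1)$, $\theta\ll\rho$, and $D_v=N_{\Gamma-H}(v)\cap R$. Call $v\in N(w)$ \emph{bad} for $w$ if $|D_v\cap N(w)|>p|D_v|+\theta n_2$. By Lemma~\ref{lem:random}(iii), each $v$ is bad for $O_\theta(1/p)$ vertices. Hence all but $O_\theta(p^{-2})$ vertices $w$ have at most $\theta n_1$ bad neighbours and satisfy $|N(w)\cap R|\ge p|R|-\theta n_1$. Fix such a $w$, and let $S$ be $N_H(w)\cap R$ without the bad vertices. Then $|S|\ge(1-\delta)p|R|-2\theta n_1$.

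Let $J$ be a clique of $H$ consisting of $w$ and $i-1\le k-1$ vertices of $S$. Apply Lemma~\ref{lem:sample} to $S\subseteq N(w)$ and to the sets $D_v\cap N(w)\subseteq N(\{v,w\})$. For $i\ge2$, apart from $O(\theta n_1\cdots n_{i-1})$ choices of $J$,
\[
|N_H(J)\cap S|\ge|N(J)\cap S|-\sum_{v\in J-w}|N(J)\cap D_v|\ge(1-i\delta)|R|p^i-O(\theta n_i)\ge\frac{\rho n_i}{4k+2}.
\]
By induction, $H[S]$ has at least $c'dM/n$ cliques of size $k$, where $c'=c'(\rho)$. It has at most $2M/n$ cliques of size $k-1$. Repeatedly delete all $k$-cliques through a face that lies in fewer than $c'd/4$ of them. At least half survive, and they form $\cF_w$.

For a $(k-2)$-set $J$, let $S_J$ be the set of vertices completing it to a face. By Lemma~\ref{lem:random}(ii), at most $e(S_J,S_J)\le3d|S_J|$ members contain $J$. Thus $\cF_w$ has $\Omega(|\cF_w|/d)$ faces.
\end{proof}

\section{Sparse regularity lemma}\label{sec:reg}

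A pair of disjoint sets is \emph{$(\eps,p)$-regular} if passing to subsets of relative size at least $\eps$ changes its density by at most $\eps p$. We call it an \emph{$(\eps,\gamma)$-pair} if in addition its density is $(1\pm\eps)\gamma p$. In an \emph{$(\eps,\gamma)$-tuple} any two sets form such a pair. By Lemma~\ref{lem:random}(ii), the regularity lemma of Kohayakawa and R\"odl applies to all subgraphs of $\Gamma$. We use the following standard form, in which classes lying in many irregular pairs have been moved to $V_0$.

\begin{theorem}[Sparse regularity lemma, see~\cite{Koh}]\label{thm:reg}
For $\eps>0$ there is $t_0$ such that for all $G\subseteq\Gamma$ and $R\subseteq V(\Gamma)$ there is a partition $V_0,V_1,\dots,V_t$ with $1/\eps\le t\le t_0$ and $|V_0|\le\eps n$ as follows. The \emph{clusters} $V_1,\dots,V_t$ have equal size, each is contained in or disjoint from $R$, and each forms an $(\eps,p)$-regular pair in $G$ with all but at most $\eps t$ others.
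\end{theorem}

Given $\gamma$, the \emph{reduced graph} joins two clusters if they form a regular pair of density at least $\gamma p$. Suppose that $R$ is $\delta$-full in $G$, where $\delta\le1/2$, $|R|\ge\rho n$, and $\eps\ll\gamma\ll\rho$. Counting edges of $\Gamma-G$ shows that
\begin{equation}\label{eq:reduced}
\text{each cluster is non-adjacent to at most a $(\delta+3\gamma)$-fraction of the clusters in $R$.}
\end{equation}
By splitting its edges at random, each pair of the reduced graph decomposes into one or more $(3\eps,\gamma)$-pairs, called \emph{slices}, and a remainder of density at most $2\gamma p$.

We write $o_\eps(1)$ for a quantity that can be made arbitrarily small by first taking $\eps$ small and then $d$ large. The choice of $\eps$ never depends on the constant $\mu$ below.

\subsection{Regularity inheritance}

A clique is \emph{canonical} in a tuple if it has one vertex in each set. The following is a special case of~\cite[Lemma 3.12]{SST}. That lemma needs sets of size at least $C\max\{p^{-r+1},p^{-r+2}\log n\}$, so it applies throughout our range of $p$.

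\begin{lemma}[\v{S}kori\'c, Steger, Truji\'c]\label{lem:SST}
Let $3\le r\le k+1$, $\eps\ll\beta,\gamma,\delta$, and $\mu>0$. Let $(V_1,\dots,V_r)$ be an $(\eps,\gamma)$-tuple in $H\subseteq\Gamma$ with $\beta m\le|V_i|\le m$ and $m\ge\mu n$. Then at least $(1-\delta)|V_1|\cdots|V_{r-2}|(\gamma p)^{\binom{r-2}2}$ canonical cliques $J$ of $(V_1,\dots,V_{r-2})$ are such that the sets $N_H(J)\cap V_i$, $i\in\{r-1,r\}$, have size $(1\pm\delta)|V_i|(\gamma p)^{r-2}$ and form a $(\delta,\gamma)$-pair.
\end{lemma}

For a tuple $(V_0,\dots,V_k)$, let $\cK_I$ be the set of canonical cliques of $(V_i)_{i\in I}$, and let $\cK=\cK_{\{0,\dots,k\}}$. For $u\in\cK$ we write $u_I=(u_i)_{i\in I}$, and $u_{-i}$ for the face omitting $u_i$.

\begin{lemma}\label{lem:average}
Let $\beta,\gamma,\mu>0$. Let $(V_0,\dots,V_k)$ be an $(\eps,\gamma)$-tuple in $H\subseteq\Gamma$ with $\beta m\le|V_i|\le m$ and $m\ge\mu n$, and let $u$ be uniform in $\cK$.
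\begin{enumerate}[(i)]
\item $|\cK_I|=(1+o_\eps(1))(\gamma p)^{\binom{|I|}2}\prod_{i\in I}|V_i|$, and $u_I$ is within total variation distance $o_\eps(1)$ of uniform on $\cK_I$.
\item If $i\notin I$ and $f$ is a function of $u_{I+i}$ with $|f|\le1$, then $\E[f\mid u_{-i}]$ is within $o_\eps(1)$ in $L^1$ of a function of $u_I$ bounded by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i,j\notin I$ be distinct, and assume inductively that $|\cK_I|$ is as stated. Call $J\in\cK_I$ \emph{typical} if its neighbourhoods in $V_i$ and $V_j$ are as in Lemma~\ref{lem:SST}, with $\delta=o_\eps(1)$. All but an $o_\eps(1)$-fraction of $\cK_I$ is typical.

Take $\theta\ll\mu,\eps$. By Lemma~\ref{lem:sample}, apart from $\theta n_0\cdots n_{|I|-1}$ cliques, $J$ has at most $2|V_i|p^{|I|}$ common $\Gamma$-neighbours in $V_i$, and likewise in $V_j$. By Lemma~\ref{lem:random}(ii) there are then $O(|V_i||V_j|p^{2|I|+1})$ edges between these sets. Each of the remaining cliques has $O(n_{|I|})$ common neighbours, spanning $O(n_{|I|}^2p)$ edges. So the atypical cliques contribute only an $o_\eps(1)$-fraction of the stated sizes of $\cK_{I+i}$, $\cK_{I+j}$, and $\cK_{I+i+j}$. This proves the counts.

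Let $J$ be typical and $|f|\le1$. By regularity, all but an $o_\eps(1)$-fraction of the vertices $y\in N_H(J)\cap V_j$ satisfy
\[
\sum_{v\in N_H(J+y)\cap V_i}f(J+v)=\gamma p\sum_{v\in N_H(J)\cap V_i}\big(f(J+v)+o_\eps(1)\big).
\]
With $f=1$ we see that almost all fibres of each projection omitting one coordinate have about the average size. This completes (i). For general $f$, the average of $f$ over $N_H(u_{I+j})\cap V_i$ is close in $L^1$ to its average over $N_H(u_I)\cap V_i$. Adding the indices outside $I+i$ to $I$ one by one gives (ii).
\end{proof}

\subsection{Connecting cliques}

\begin{lemma}\label{lem:connect}
There is $\ell_0=\ell_0(k)>k$ such that for all $\alpha,\rho,\zeta>0$ there is $\omega>0$ with the following property. Let $R$ be $(\frac1{k+1}-\alpha)$-full in $G$, with $|R|\ge\rho n$, and let $\cB$ be a set of at least $\zeta M$ states of $G$. With fewer than $\zeta M$ exceptions, each state $a$ of $G$ satisfies the following. Every short $k$-path of $G$ ending in $a$ extends by $\ell_0$ steps, in at least $\omega d^{\ell_0}$ ways, to a $k$-path of $G$ ending in $\cB$, with all new vertices but the last $k$ in $R$.
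\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:reg} with $\eps\ll\gamma\ll\alpha,\rho,\zeta$, and let $m$ be the cluster size. By~\eqref{eq:reduced}, any $k+1$ clusters have a common neighbour inside $R$.

We first check the familiar fact that any two ordered $k$-cliques of the reduced graph are joined by a $k$-walk with interior in $R$ and a fixed number $\ell_0$ of steps. After $k$ steps at either end, both cliques lie in $R$. In a clique $(c_1,\dots,c_k)$ we may replace $c_i$ by any $z$ adjacent to the other entries. Indeed, take a common neighbour $y$ of $c_1,\dots,c_k,z$ and walk along
\[
c_1\dots c_k\;y\;c_1\dots c_{i-1}\,z\,c_{i+1}\dots c_k.
\]
Suppose that the first $i-1$ entries agree with the target $(b_1,\dots,b_k)$. Replace each $c_j$ with $j>i$ in turn by a common neighbour of $b_i$ and the current entries, and then replace $c_i$ by $b_i$. Doing this for $i=1,\dots,k$ gives the walk.

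A \emph{type} is an ordered $k$-clique of the reduced graph together with a slice for each of its edges. Only $O(\gamma n^2p)$ edges of $G$ lie in no slice, so all but $O(\gamma M)$ states have a type. Hence $\cB$ contains a $\zeta/4$-fraction of the states of some type. Join an arbitrary type to this one by a walk as above. Fix a slice for every two positions at most $k$ apart, respecting the two types.

For $0\le j\le\ell_0$ we define a function $f_j$ on the states conforming to positions $j+1,\dots,j+k$. Let $f_{\ell_0}$ be the indicator of $\cB$. Let $f_j(a)$ be the average of $f_{j+1}$ over the conforming children of $a$, or $0$ if there are fewer than $m(\gamma p)^k/2$ of them. By Lemma~\ref{lem:average}(i), this operation changes means, and increases $L^1$-distances, by at most $o_\eps(1)$. By Lemma~\ref{lem:average}(ii), $f_{\ell_0-i}$ is close to a function of the last $k-i$ vertices for $i\le k$. Thus $f_0$ is close to a constant, and $f_0(a)\ge\zeta/8$ for all but an $o_\eps(1)$-fraction of the states $a$ of the initial type.

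Put $\tau=\zeta/(8\ell_0+8)$. If $f_j(a)\ge(\ell_0+1-j)\tau$, then at least $\tau m(\gamma p)^k/2=\Omega(d)$ conforming children of $a$ have $f_{j+1}\ge(\ell_0-j)\tau$. By Lemma~\ref{lem:random}(iv), at most $2\sqrt d$ of them repeat a vertex of the current path. Choosing among the others $\ell_0$ times proves the lemma.
\end{proof}

The next deduction is the halving argument of~\cite[Section 4.1]{SST}.

\begin{corollary}\label{cor:connect}
Let $\alpha,\rho,\zeta,G,R$ be as in Lemma~\ref{lem:connect}. All but at most $\zeta M$ states of $G$ are joined to all but at most $\zeta M$ states of $G$ by short $k$-paths with interior in $R$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:link} we may decrease $\zeta$ so that $G[R]$ has at least $3\zeta M$ states. Say that a set $\cA$ \emph{reaches} $b$ at time $j$ if some $k$-path with $j\ell_0$ steps and interior in $R$ goes from $\cA$ to $b$. Suppose that $\cA$ reaches $\zeta M$ states of $G[R]$ at time $j$, or that $j=0$ and $|\cA|\ge\zeta M$. Then fewer than $\zeta M$ states are not reached at time $j+1$, as otherwise we could take them as $\cB$ in Lemma~\ref{lem:connect}. Consequently, if we split $\cA$ into two halves, one of them reaches $\zeta M$ states of $G[R]$ at time $j+1$. After $O(\log n)$ halvings a single state remains. So every set of $\zeta M$ states contains one with the required property.
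\end{proof}

\subsection{A spectral gap}

For a probability measure $\nu$ on cliques, $\|\cdot\|$ denotes the norm of $L^2(\nu)$ and the corresponding operator norm. We put $\Pi_if=\E[f\mid u_{-i}]$, and $\mathsf E$ is the operator $f\mapsto\E f$.

\begin{lemma}\label{lem:gap}
Let $\eps\ll\lambda,\gamma,1/K$, let $\delta\ll\theta,\gamma,1/K$, and let $\mu>0$. Let $(U_0,\dots,U_k)$ be an $(\eps,\gamma)$-tuple of $m$-sets in $H\subseteq\Gamma$, with $m\ge\mu n$. Let $\cY\subseteq\cK$ satisfy $|\cY|\ge(1-\eps)|\cK|$, and suppose that each of its faces lies in between $mp^k/K$ and $Kmp^k$ members. Let $\nu$ be a probability measure on $\cY$ with $\nu(u)=(1\pm\eps)/|\cY|$, and let $P_0$ be the product of $\Pi_0,\dots,\Pi_k$ in any order. Then
\begin{enumerate}[(i)]
\item $\|P_0f\|\le\theta\|f\|$ whenever the support of $f$ has measure at most $\delta$;
\item $\|P_0-\mathsf E\|\le\lambda$. In particular, $\|\Pi_if-\E f\|\le\lambda\|f\|$ if $f$ depends only on $u_i$.
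\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $P_0=\Pi_0\cdots\Pi_k$, which resamples $u_0,\dots,u_k$ in turn. Implicit constants depend on $\gamma$ and $K$, but not on $\mu$. Each face has mass $\Theta(1/M')$, where $M'=(m/n)^kM$.

(i) Take $\delta\ll\theta_1\ll\theta$, and let $\nu(S)\le\delta$. The set $\cE$ of states $u_{-k}$ with $\Pi_k1_S\ge\theta_1$ has size $O(M'\nu(S)/\theta_1)$. This is less than $(c/4)^kM$ for $c=\theta_1m/n$. By Lemma~\ref{lem:shrink}, the cliques $u$ with $u_{-0}\in\partial_c^k\cE$ have measure at most $\theta_1\nu(S)$. For all other $u$, inequality~\eqref{eq:hit} gives $P_01_S(u)=O(\theta_1)$. Hence $\|P_01_S\|^2\le\theta_2\nu(S)$, with $\theta_2=O(\theta_1)$.

We may assume $f\ge0$. With $a(s)=\nu(f>s)$ we have
\[
\|P_0f\|^2=2\iint_{s<s'}\E\big[P_01_{f>s}\cdot P_01_{f>s'}\big]\le2\iint_{s<s'}\min\{a(s'),\theta_2a(s)\}\le2\sqrt{\theta_2}\,\|f\|^2.
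\]
The last step uses the first term of the minimum when $s<\sqrt{\theta_2}s'$, and the second otherwise.

(ii) Take $\delta\le\lambda^2/16$ suitable for (i) with $\theta=\lambda/4$, and let $\|f\|=1$. Write $f=f'+f''$, where $f''$ is the restriction of $f$ to $\{|f|>\delta^{-1/2}\}$. Then $\|(P_0-\mathsf E)f''\|\le\lambda/2$. As $\nu$ is $O(\eps)$-close to uniform on $\cK$, Lemma~\ref{lem:average}(ii) also holds for $\nu$. Each of $\Pi_k,\dots,\Pi_0$ therefore removes the dependence of $f'$ on one more coordinate, up to $o_\eps(1)$ in $L^1$. So the bounded function $(P_0-\mathsf E)f'$ is $o_\eps(1)$ in $L^1$, and hence in $L^2$. For the last assertion, put $\Pi_i$ leftmost in $P_0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

A state has only about $d$ children, and $d$ may be a constant. A path grown step by step should therefore be expected to get stuck while a linear number of vertices is still unused. We avoid this by finding most of the cycle at once.

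In Section~\ref{sec:long} we show that a rapidly mixing Markov chain on cliques has a trajectory without repeated vertices which misses very few vertices. In Section~\ref{sec:absorb} we build such chains on regular tuples, in a way that allows any subset of a reservoir to be included. The tuples miss a small linear set, and in Section~\ref{sec:cover} we use the reservoir to cover all but $O(p^{-2})$ of its vertices. Section~\ref{sec:final} puts the pieces together.

\subsection{Long trajectory lemma}\label{sec:long}

This subsection does not involve $\Gamma$. Let $U_0,\dots,U_k$ be disjoint $m$-sets with union $U$. Let $\nu$ be a probability measure with support $\cY\subseteq U_0\times\dots\times U_k$. Let $P$ be a Markov operator on $\cY$ with stationary measure $\nu$, and let $P^*$ be its time reversal. A \emph{run} is a trajectory $u^1,u^2,\dots$ of the chain, and its \emph{entries} are the vertices $u^j_i$.

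\begin{lemma}\label{lem:long}
Let $1/m\ll\lambda\ll\eta\ll1$, $L=\lceil\eta\log m\rceil$, $\kappa\le m^{-1/3}$, and $a,b\in\cY$. Suppose the following.
\begin{enumerate}[label=(A\arabic*)]
\item Under $\nu$, each $u_i$ is uniform on $U_i$. Moreover, $\nu(u)\ge m^{-k-2}$ on $\cY$.
\item $\|P-\mathsf E\|\le\lambda$, and $\|\Pi_if-\E f\|\le\lambda\|f\|$ whenever $f$ depends only on $u_i$.
\item The joint law $\pi$ of any two entries of a stationary run of length $3L$ satisfies $\sum_v\pi(v,v)\le\kappa$ and $m\sum_{v,v'}\pi(v,v')^2\le\kappa$.
\item Start two independent runs of $L$ steps from any $u\in\cY$, not counting $u$ itself. The number $c$ of entries equal to some other entry of either run satisfies $\E\,20^c\le1+\lambda$. The same holds for $P^*$.
\item Run $P$ from $a$ and $P^*$ from $b$ for $L$ steps each, independently. With probability at least $2^{-L}$ all entries, including those of $a$ and $b$, are distinct.
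\end{enumerate}
Then some trajectory from $a$ to $b$ has positive probability, has distinct entries, and misses only $h=\lceil\kappa m^{1+1/(12k)}\rceil$ vertices of each $U_i$.
\end{lemma}

\begin{proof}
Implicit constants depend only on $k$. Put $\tau=\kappa m^{1/(20k)}$. Note that (A3) forces $\kappa\ge1/m$, and that $e^{O(L)}\kappa=o(\tau)$ because $\eta$ is small. For $x\in\mathbb C^U$, let $s_i(x)$ be the mean of $x$ on $U_i$, and let $x^u=\prod_ix_{u_i}$. Let $y(x)$ be obtained from $x$ by subtracting $s_i(x)$ on each $U_i$.

\medskip\noindent\emph{Step 1: detecting multilinear monomials.}
Let $z_v=2e^{\mathrm i\vartheta_v}$ for $v\in U$, where the angles are independent with density $(1+\cos\vartheta)/(2\pi)$ on $(-\pi,\pi)$. Then $\E z_v=1$ and $\E z_v^j=0$ for $j\ge2$. So for a polynomial $Q$, the number $\E Q(z)$ is the sum of the coefficients of its multilinear monomials.

Let $\cD=\{x:s_i(x)=1\text{ for all }i,\ \|x\|_\infty\le25\}$. For $f$ holomorphic near $\cD$, expand $f(1+y)=\sum_jf_j(y)$ on the space of vectors $y$ with all means zero. Here $j=(j_0,\dots,j_k)$, and $f_j$ is homogeneous of degree $j_i$ in the coordinates of $U_i$. Define
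\[
\Lambda(f)=\sum_{j\in\{0,\dots,m\}^{k+1}}w_j\,\E f_j(y(z)),\qquad w_j=\prod_i\frac{m^{j_i}(m-j_i)!}{m!}.
\]
We have $1\le w_j\le e^{|j|}$, where $|j|=\sum_ij_i$. If $Q$ is a polynomial which is homogeneous of multidegree $q$, with all $q_i\le m$, then
\begin{equation}\label{eq:detect}
\Lambda(Q)=w_q\,\E Q(z).
\end{equation}
Indeed, multiplying $Q$ by $s_i$ multiplies $\E Q(z)$ by $(m-q_i)/m$, so for $q_i<m$ it leaves the right-hand side unchanged. Now use $Q(x)=\sum_jQ_j(y(x))\prod_is_i(x)^{q_i-j_i}$.

Let $\omega_0,\dots,\omega_k$ be independent and uniform on the circle of radius $6$. Put $\xi_v=1+\omega_iy(z)_v$ for $v\in U_i$, so that $\xi\in\cD$. Cauchy's formula gives $|\E f_j(y(z))|\le6^{-|j|}\E|f(\xi)|$. Since $e/6<1/2$, for every integer $g\ge0$,
\begin{equation}\label{eq:tail}
|\Lambda(f)|=O\big((2/3)^g\,\E|f(\xi)|\big)\qquad\text{if $f_j=0$ whenever $|j|<g$.}
\end{equation}

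\medskip\noindent\emph{Step 2: the transfer operator.}
We use the bilinear form $\langle f,g\rangle=\E_\nu[fg]$ and write $\top$ for transposition with respect to it. By (A2), if $g$ does not depend on $u_i$, then
\begin{equation}\label{eq:decor}
\big|\E_\nu[f(u_i)g]-\E_\nu f\cdot\E_\nu g\big|\le\lambda\|f\|\|g\|.
\end{equation}
Suppose that $\|x\|_\infty<26$ and $|s_i(x)-1|<\lambda$ for all $i$. Let $X$ be multiplication by $x^u$, and let $T=PX$. Repeated use of~\eqref{eq:decor} gives $\E_\nu x^u=1+O(\lambda)$. Thus $T$ is within $O(\lambda)$ of the rank-one idempotent $\mathsf EX/\E_\nu x^u$, whose norm is $O(1)$. Integrating the resolvent over the circle of radius $1/2$ about $1$ gives a rank-one idempotent $\cP=\mathsf EX+O(\lambda)$ such that
\begin{equation}\label{eq:spec}
T=\varphi\cP+T',\qquad\cP T'=T'\cP=0,\qquad\|T'\|=O(\lambda),\qquad\varphi=1+O(\lambda).
\end{equation}
Both $\varphi$ and $\cP$ are holomorphic in $x$. The key estimate says that $\varphi(\xi)$ is usually far closer to $1$.

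\begin{claim}\label{cl:moment}
$\E\exp(4m|\varphi(\xi)-1|)\le\exp(O(m\tau/\lambda))$.
\end{claim}

We first finish the proof assuming the claim.

\medskip\noindent\emph{Step 3: finding the trajectory.}
Put $t=m-h-1$ and
\[
Q(x)=\frac{x^a\,(T^t1_b)(a)}{\nu(b)},\qquad F(x)=x^a\,(T^L1)(a)\,\big((T^\top)^L1\big)(b),\qquad\psi(x)=\frac{\varphi^{t-2L}}{\langle1,\cP1\rangle}.
\]
The monomials of $Q$ record the entries of trajectories of length $m-h$ from $a$ to $b$. So we must show that $Q$ has a multilinear monomial.

The polynomial $F$ is the expected product of $x$ over the entries of the two runs in (A5), with the last step of the backward run omitted. By~\eqref{eq:detect}, $\Lambda(F)\ge2^{-L}\ge m^{-1/2}$. Since $\cP$ has rank one,
\[
\frac{(\cP1_b)(a)}{\nu(b)}=\frac{(\cP1)(a)\,(\cP^\top1)(b)}{\langle1,\cP1\rangle}.
\]
Together with~\eqref{eq:spec} and (A1), this gives $|Q/\psi-F|\le m^{O(1)}O(\lambda)^L\le1/m$ on $\cD$. In particular, $|Q/\psi|\le e^{O(L)}$ there.

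Let $S$ be the Taylor polynomial of $1/\psi$ on $\cD$, about the all-ones vector, of total degree $h$. By Cauchy's formula, $|S(\xi)|$ is at most $h+1$ times the average of $|1/\psi|$ over the points $1+\omega(\xi-1)$ with $|\omega|=1$. Each of these points has the same law as $\xi$. Also, $|\psi|^{\pm2}=O(\exp(4m|\varphi-1|))$. As $m\tau/\lambda=o(h)$, Claim~\ref{cl:moment} and Cauchy--Schwarz give $\E|\psi(\xi)S(\xi)|\le e^{o(h)}$.

The function $\psi S-1$ has no Taylor terms of degree at most $h$. Hence~\eqref{eq:tail} yields
\[
\Lambda(QS)=\Lambda(Q/\psi)+\Lambda\big((Q/\psi)(\psi S-1)\big)=\Lambda(F)+O(1/m)+O\big((2/3)^he^{o(h)}\big)\ne0.
\]
After multiplying its monomials by powers of the $s_i$, which does not change it on $\cD$, the polynomial $S$ is homogeneous of multidegree $(h,\dots,h)$. By~\eqref{eq:detect}, $QS$ then has a multilinear monomial. Therefore so does $Q$.
\end{proof}

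\begin{proof}[Proof of Claim~\ref{cl:moment}]
Fix $\omega_0,\dots,\omega_k$. We compare $\xi$ with a nearby typical vector whose coordinates are independent.

Let $\hat z$ be distributed as $z$, and put $\hat x_v=1+\omega_i(\hat z_v-1)$ for $v\in U_i$. These variables have mean $1$ and modulus at most $19$. With $\hat T$ the operator belonging to $\hat x$, put
\[
Z_j=\langle1,\hat T^j1\rangle,\qquad r=\hat T^L1,\qquad l=(\hat T^\top)^L1,\qquad l^\circ=P^*l.
\]
Thus $Z_j$ is the expected product of $\hat x$ over a stationary run of length $j$. Similarly, $r(u)$ and $l^\circ(u)$ are the expected products over the $L$ steps after and before $u$. For $v\in U_i$ let
\[
g_i(v)=\E_\nu\Big[l^\circ r\prod_{j\ne i}\hat x_{u_j}\Bigm|u_i=v\Big],\qquad q_i(v)=\E_\nu\big[|l^\circ-1|^2+|r-1|^2\bigm|u_i=v\big].
\]
Call $\hat z$ \emph{typical} if, for all $i$ and all $j\le2L+1$,
\begin{enumerate}[label=(T\arabic*)]
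\item $|s_i(\hat x)-1|\le\sqrt\tau/L$;
\item $|Z_j-1-j\sum_i(s_i(\hat x)-1)|\le\tau$;
\item $\|g_i-1\|^2\le\tau$;
\item $\E_\nu(q_i-16\lambda)_+\le\tau$.
\end{enumerate}

Each condition holds with probability $1-o(1)$. For (T1) this is Chebyshev's inequality.

The quantity in (T2) is the average over runs of $\prod\hat x_v-1-\sum(\hat x_v-1)$, with $v$ ranging over the entries. Runs with a repetition contribute at most $e^{O(L)}\kappa$. For two runs without repetitions, these expressions are orthogonal unless the runs share two vertices. By (A3) and Cauchy--Schwarz, independent runs do so with probability $O(L^4\kappa/m)$. So the remaining contribution has second moment at most $e^{O(L)}\kappa^2$.

For (T3), take two stationary runs that agree in one given entry and are otherwise conditionally independent. By (A3) and Cauchy--Schwarz, any two of their other entries coincide with probability at most $\kappa$. Only pairs of runs with such a coincidence contribute to $\E_{\hat z}\|g_i-1\|^2$, which is therefore at most $e^{O(L)}\kappa$.

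The same argument shows that the average over $v$ of $\operatorname{Var}_{\hat z}q_i(v)$ is at most $e^{O(L)}\kappa$. By (A4), $\E_{\hat z}|r(u)-1|^2\le4\E[19^c1_{c>0}]\le4\lambda$ for every $u$, and likewise for $l^\circ$. Hence $\E_{\hat z}q_i(v)\le8\lambda$, so $(q_i-16\lambda)_+\le(q_i-\E_{\hat z}q_i)^2/(8\lambda)$. This gives (T4).

Now fix a typical $\hat z$ and any $x\in\cD$. Let $\delta=x-\hat x$, write $\delta_i$ for the function $u\mapsto\delta_{u_i}$, and put $\sigma^2=\sum_i\|\delta_i\|^2+\tau/\lambda$. We show that
\begin{equation}\label{eq:quad}
|\varphi(x)-1|=O(\sqrt\lambda\,\sigma^2).
\end{equation}

By (T1) and (T2), both $Z_L$ and $Z_{L+1}$ are $1+O(\sqrt\tau)$. By~\eqref{eq:spec} at $\hat x$, it follows that $\varphi(\hat x)=1+O(\sqrt\tau)$, that $\|l\|=O(1)$, and that $\hat Tr-r$ and $\hat T^\top l-l$ have norm $O(\sqrt\tau)$. From (T4) we get $\|r-1\|=O(\sqrt\lambda)$ and
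\begin{equation}\label{eq:local}
\|\delta_i(r-1)\|+\|\delta_i(l^\circ-1)\|=O(\sqrt\lambda\,\sigma).
\end{equation}
Let $T,T',\cP,\varphi$ belong to $x$. Then $\langle l,\cP r\rangle=1+O(\sqrt\lambda)$ and
\[
(\varphi-1)\langle l,\cP r\rangle=\langle l,(T-1)r\rangle-\langle(T^\top-1)l,(1-\cP)r\rangle.
\]
Since $(1-\cP)r=(T'-1)^{-1}(1-\cP)(T-1)r$, we obtain
\begin{equation}\label{eq:resid}
|\varphi-1|=O\big(|\langle l,(T-1)r\rangle|+\|(T^\top-1)l\|\,\|(T-1)r\|\big).
\end{equation}

We have $T-\hat T=PY$, where $Y$ is multiplication by $x^u-\hat x^u$. Write $Y=Y_1+Y_2$, where $Y_1$ is linear in $\delta$ and each term of $Y_2$ contains at least two factors $\delta_i$. By~\eqref{eq:decor} and (T1), $|\E_\nu[\delta_ig]|=O(\sqrt\lambda\,\sigma\|g\|)$ whenever $g$ does not depend on $u_i$. Hence $\E_\nu Y=O(\sqrt\lambda\,\sigma)$ and $\E_\nu Y_2=O(\sqrt\lambda\,\sigma^2)$. Using~\eqref{eq:local},
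\begin{align*}
\|(T^\top-1)l\|&\le\|Yl^\circ\|+O(\sqrt\tau)=O(\sigma),\\
\|(T-1)r\|&\le|\E_\nu Y|+\lambda\|Y1\|+\|Y(r-1)\|+O(\sqrt\tau)=O(\sqrt\lambda\,\sigma).
\end{align*}
Finally,
\[
\langle l,(T-1)r\rangle=(Z_{2L+1}-Z_{2L})+\sum_i\E_\nu[\delta_ig_i]+\E_\nu[l^\circ Y_2r].
\]
The first term is $-\sum_is_i(\delta)+O(\tau)$ by (T2). The second is $\sum_is_i(\delta)+O(\sqrt\tau\,\sigma)$ by (T3). The third is $\E_\nu Y_2+O(\sqrt\lambda\,\sigma^2)$ by~\eqref{eq:local}. The linear parts cancel, so~\eqref{eq:resid} gives~\eqref{eq:quad}.

Apply~\eqref{eq:quad} with $x=\xi$. If $D$ is the Euclidean distance from the angle vector of $z$ to the set of typical angle vectors, we can choose $\hat z$ with $m\sigma^2=O(D^2+m\tau/\lambda)$. Since $-(\log(1+\cos\vartheta))''\ge1/2$, inequality~\eqref{eq:gauss} gives $\E e^{D^2/8}\le2$. As $\lambda$ is small, the claim follows.
\end{proof}

\subsection{Absorbing lemma}\label{sec:absorb}

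\begin{lemma}\label{lem:absorb}
Let $\eps\ll\beta\ll\rho\ll\gamma\le1$ and $\mu>0$. Let $(A_0,\dots,A_k,B)$ be an $(\eps,\gamma)$-tuple in $H\subseteq\Gamma$, with $|A_i|=m\ge\mu n$ and $|B|\le\rho m$; we allow $B=\varnothing$. Then there are sets $A'\subseteq\bigcup_iA_i$ and $B'\subseteq B$, together omitting at most $(k+2)\beta m$ vertices, and sets $\cA,\cB$ of at least $\mu^k\gamma^{k^2}M/2$ states of $H[A']$ each, with the following property. For all disjoint $a\in\cA$, $b\in\cB$ and every $B''\subseteq B'$, the graph $H[A'\cup B'']$ has a $k$-path from $a$ to $b$ missing at most $p^{-2}$ of its vertices.
\end{lemma}

\begin{proof}
Take $\eta,\lambda$ as in Lemma~\ref{lem:long}. They depend only on $k$, so we may assume $\rho\ll\lambda$. If $|B|<\beta m$, discard $B$. Put $D=m(\gamma p)^k$, $D^*=m^k(\gamma p)^{\binom{k+1}2}$, and $c=1/(4k+4)$.

In this proof a \emph{clique} is a tuple $u=(u_0,\dots,u_k)$ spanning a clique of $H$, with $u_i\in A_i\cup B$ and at most one entry in $B$. It is \emph{admissible} if no ordering of it is tangled and $|N(u_{-i})\cap(A_i\cup B)|\le3mp^k$ for all $i$. A family of cliques is \emph{closed} if each of its faces lies in at least $cD$ members.

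\medskip\noindent\emph{Step 1: cleaning.}
For $\mathbf A=(A_0',\dots,A_k')$ with $A_i'\subseteq A_i$ and $|A_i'|\ge(1-\beta)m$, let $\cX(\mathbf A)$ be the largest closed family of admissible cliques of $\mathbf A$. It contains all but an $o_\eps(1)$-fraction of the cliques of $\mathbf A$. To see this, first delete the cliques that are inadmissible or have a face lying in fewer than $D/2$ cliques of $\mathbf A$. By Lemmas~\ref{lem:random}(v), \ref{lem:sample}, and~\ref{lem:average}(i), these form an $o_\eps(1)$-fraction. Then, while a face lies in at least one but fewer than $cD$ remaining cliques, delete those cliques. If $f$ faces are treated and $g$ cliques are deleted in all, then
\[
g\le o_\eps(1)mD^*+cDf\qquad\text{and}\qquad fD/2\le(k+1)g.
\]
Hence $g=o_\eps(1)mD^*$.

Next replace $A_i'$ by $Z\in\{A_i,B\}$ and repeat the process with two changes. At the outset we also delete each $u$ for which $u_{-i}$ is not a face of $\cX(\mathbf A)$, and we impose the degree conditions only on faces containing $u_i$. Again an $o_\eps(1)$-fraction is deleted. For $v\in Z$, let $\cX_{v,i}$ consist of the surviving cliques with $u_i=v$. Then $\cX(\mathbf A)\cup\cX_{v,i}$ is closed. Say that $v$ \emph{attaches in position $i$} if $|\cX_{v,i}|\ge(1-\rho)D^*$. By Lemma~\ref{lem:average}(i), all but $o_\eps(1)m$ vertices of $Z$ do so.

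We now choose $\mathbf A$. Call a vertex \emph{heavy} if it occupies one position in more than $(1+(k+1)\rho)D^*$ cliques. By Lemma~\ref{lem:average}(i) there are $o_\eps(1)m$ heavy vertices. Remove them and equalise the sizes of the sets $A_i$. Then, as long as some remaining vertex of these sets lies in fewer than $(1-\rho)D^*$ members of the current $\cX(\mathbf A)$, remove it together with one vertex from each other class.

This stops within $\beta m/2$ rounds. Otherwise, after that many rounds, some vertex $v\in A_i$ removed for its low degree would attach to the current $\mathbf A$ in position $i$. The closed family $\cX(\mathbf A)\cup\cX_{v,i}$ was available when $v$ was removed, a contradiction.

Let $A'$ be the union of the final sets. Let $B'$ consist of the non-heavy vertices of $B$ that attach in every position. Let $\cA$ and $\cB$ consist of the faces $u_{-k}$ and $u_{-0}$ of $\cX(\mathbf A)$, respectively. They are large enough by Lemma~\ref{lem:average}(i).

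\medskip\noindent\emph{Step 2: the chain.}
Given $B''$, drop at most $k$ of its vertices and split the rest into equal sets $B_0,\dots,B_k$. Put
\[
U_i=A_i'\cup B_i,\qquad m'=|U_i|,\qquad\cY=\cX(\mathbf A)\cup\bigcup_i\bigcup_{v\in B_i}\cX_{v,i}.
\]
Every vertex lies in $(1+O(\rho))D^*$ members of $\cY$, and every face in between $cD$ and $3mp^k$. Ignoring edges inside $B$, the sets $U_i$ form an $(O(\sqrt\rho),\gamma)$-tuple. By Lemma~\ref{lem:average}(i), the fraction of its cliques outside $\cY$ tends to $0$ with $\rho$. So Lemma~\ref{lem:gap}, with $\lambda/2$ in place of $\lambda$, applies to every measure on $\cY$ within a factor $1+O(\rho)$ of the uniform measure $\nu_0$.

We make the marginals exactly uniform. For $v\in U_i$, let $e(v)=1/m'-\nu_0(u_i=v)=O(\rho/m')$. View $\cY$ as a bipartite graph between $U_i$ and the faces $u_{-i}$, and give the edge $u$ capacity $K\rho\nu_0(u)$ in either direction, with $K=K(k)$ large. Let $S\subseteq U_i$, $s=\nu_0(u_i\in S)$, and $f=\Pi_i1_{u_i\in S}$. By Lemma~\ref{lem:gap}(ii), every cut separating $S$ from $U_i\setminus S$ has capacity at least
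\[
K\rho\,\E\min\{f,1-f\}\ge K\rho\,(s-\E f^2)\ge K\rho(1-\lambda^2)s(1-s)\ge\Big|\sum_{v\in S}e(v)\Big|.
\]
By the max-flow min-cut theorem there is a function $g_i$ on $\cY$, with $|g_i|\le K\rho\nu_0$, that sums to $e(v)$ at each $v\in U_i$ and to $0$ on each face $u_{-i}$. Then $\nu=\nu_0+\sum_ig_i$ satisfies (A1), and Lemma~\ref{lem:gap} applies to it.

We also prevent a resampled vertex from staying the same. Fix a face $u_{-i}$ and let $q$ be the conditional law of $u_i$. Its nonzero values are $O(1/D)$ and within a factor $2$ of each other. So there is a symmetric nonnegative matrix $(c_{vv'})$ with zero diagonal and row sums $q_v^2$: lay out arcs of lengths $q_v^2$ around a circle and pair antipodal points. Let $\tilde\Pi_i$ move $v$ to $v'\ne v$ with probability $q_{v'}+c_{vv'}/q_v$. This operator is reversible, and $\|\tilde\Pi_i-\Pi_i\|=O(1/D)$. Thus $P=\tilde\Pi_0\cdots\tilde\Pi_k$ satisfies (A2), and $P^*=\tilde\Pi_k\cdots\tilde\Pi_0$.

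\medskip\noindent\emph{Step 3: coincidences.}
The entries of a run, read in order, form a $k$-walk $v_1v_2\dots$ in $H$ in which equal vertices are at least $2k+2$ positions apart. In a stationary run, any $k+1$ consecutive vertices have law $\nu$, up to a cyclic shift. There is a constant $K_1=K_1(\gamma,\mu)$ such that each new vertex takes any given value with probability at most $K_1/d$. By Lemma~\ref{lem:random}(i) we may also assume that, given $v_1$, a prescribed sequence $v_2\dots v_j$ has probability at most
\begin{equation}\label{eq:weight}
K_1^j\Big/\prod_{i=1}^{j-1}n_{\min\{i,k\}}.
\end{equation}

Choose $j_0=\Theta(\log n)$ with $(4K_1)^{2j_0}\le n^{1/(50k)}$, and then $\delta\ll\theta\ll1/K_1$. If $f\ge0$ has mean $1$, splitting it at height $1/\delta$ and using Lemma~\ref{lem:gap}(i) gives $\|Pf\|\le2\theta\|f\|+1/\delta$. The same holds for $P^*$. The density of a point mass has norm at most $n^{k+1}$, so $j_0/(4k+4)$ applications of either operator reduce this norm to at most $3/\delta$. By Cauchy--Schwarz, powers of $P$ with at least twice this exponent have density at most $9/\delta^2$ with respect to $\nu$. Thus, given the walk up to some position,
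\begin{equation}\label{eq:far}
\text{a vertex more than $j_0$ positions later takes any value with probability $O_{\delta,\mu}(1/n)$.}
\end{equation}

We verify (A3) with $\kappa=n^{1/(12k)}/(np)$. By~\eqref{eq:far} it suffices to consider two conditionally independent walks of $j_0+1$ vertices from a common uniform vertex $v_1$, and to show that any further coincidence has probability at most $\kappa$. The configurations counted below depend on $\Gamma$ alone. By Markov's inequality, w.h.p.\ their numbers exceed the stated bounds on their expectations by a factor of at most $n^{o(1)}$.

A shortest repetition within one walk traces a $k$-path on $s\ge2k+2$ vertices and then returns to its first vertex. The expected number of such closed paths is at most $Md^{s-k}p^k$. Each is traced at a given place with probability at most $K_1^{s+2}/(Md^{s-k+1})$. The product is $K_1^{s+2}/n$.

Otherwise both walks are paths. Suppose that the second first meets the first at its $(j+1)$-th vertex, and let $i=\min\{j,k\}$. In the expected count this vertex contributes at most $j_0p^{i-1}$, because it needs at least $i-1$ new edges, whereas in~\eqref{eq:weight} it contributes $1/n_i$. The contributions of all other vertices cancel, up to powers of $K_1$. As $p^{i-1}/n_i=1/(np)$, the total probability is at most $n^{1/(50k)+o(1)}/(np)\le\kappa$.

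For (A4), the two runs agree in their first $i$ vertices with probability at most $(K_1/d)^i$. If there is no other coincidence, then $2i$ entries are repeated. Any other coincidence implies one of the following.
\begin{enumerate}[(a)]
\item One of the walks, with $u$ included, repeats a vertex within $j_0$ positions. Then some $k+1$ consecutive vertices are continued, within $j_0$ steps, to a $k$-path with a chord.
\item This does not happen, but the first $j_0$ vertices of the two runs meet again after parting. Stop the second run just before it first does so. Together with $u$ and the first $j_0$ vertices of the first run, it forms a $k$-tree with a chord.
\item Two entries coincide, one of which lies more than $j_0$ positions after the other in the same run, or more than $j_0$ positions after $u$ in a different run.
\end{enumerate}
No member of $\cY$ is tangled, so (a) and (b) have probability at most $n^{o(1)}(4K_1)^{2j_0}\sqrt p$. By~\eqref{eq:far}, (c) has probability $n^{-1+o(1)}$. The total is at most $n^{-1/(7k)}$. Hence the expectation in (A4) is at most
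\[
1+\sum_{i\ge1}(400K_1/d)^i+20^{2(k+1)L}n^{-1/(7k)}\le1+\lambda.
\]
The argument for $P^*$ is the same.

Finally, extend $a$ and $b$ to disjoint members of $\cY$. By Lemma~\ref{lem:random}(iv), as long as the two runs in (A5) have no repetition, the next vertex creates one with probability at most $2K_1/\sqrt d$. This gives (A5).

Lemma~\ref{lem:long} now yields a $k$-path from $a$ to $b$ missing $O(n^{1/(6k)}/p)$ vertices. This is at most $p^{-2}$, since $p\le n^{-1/(3k)}$.
\end{proof}

\subsection{Covering lemma}\label{sec:cover}

Each application of Corollary~\ref{cor:connect} uses up to $C_0\log n$ vertices. To cover a linear set economically, we therefore need short paths that pick up many of its vertices.

\begin{lemma}\label{lem:cover}
For $\alpha,\rho>0$ there are $\zeta,c,C_1>0$ such that the following holds. Let $R_0,R_1,W$ be disjoint, where $R_0$ and $R_1$ are $(\frac1{k+1}-\alpha)$-full in $G$ and have size at least $\rho n$, and $C_1p^{-2}\le|W|=xn\le n/2$. Let $\cE$ be a set of at most $\zeta M$ states. Then $G[R_0\cup R_1\cup W]$ has a short $k$-path which meets $W$ and whose first and last states are disjoint and not in $\cE$. If $x\ge\log^{-2}n$, it can be chosen to contain at least $c\log n/\log(1/x)$ vertices of $W$.
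\end{lemma}

The main work lies in passing through a single vertex of $W$. The set $\cE$ may contain every state near $W$, so the path has to travel for about $\log(1/x)$ steps to get away from it.

\begin{lemma}\label{lem:escape}
For $\rho>0$ there are $\zeta>0$ and $K,C_1\ge1$ such that the following holds. Let $R$ be $\frac1{k+1}$-full in $G$, with $|R|\ge\rho n$. Let $W$ be disjoint from $R$, with $C_1p^{-2}\le|W|=xn\le n/2$, and put $\ell=k\lceil\log_2(1/x)\rceil$. Let $\cE$ be a set of at most $\zeta M$ states. Then $G$ has at least $x^KMd^{2\ell+k+1}$ different $k$-paths with $2\ell+k+1$ steps whose middle vertex is in $W$, whose other vertices are in $R$, and whose first and last states are not in $\cE$.
\end{lemma}

\begin{proof}
Take $\zeta\ll c\ll\rho$, and add to $\cE$ the reverses of its members. Implicit constants may depend on $c$ and $\rho$, but not on $d$ or $x$.

Call $(X,R')$ \emph{permissible} if $X$ is a graph of maximum degree at most $cnp$ and $R'\subseteq R$ omits at most $cn$ vertices. Then $R'$ is $\frac2{2k+1}$-full in $H=G-X$. Lemma~\ref{lem:link} provides families $\cF_w$ for at least half of the vertices $w\in W$, with a constant $c_1=c_1(\rho)\gg c$.

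We define a random $k$-path $v_{-k}\dots v_{-1}wv_1\dots v_k$, called a \emph{seed}. Choose its \emph{initial state} $(v_{-k+1},\dots,v_{-1},w)$ uniformly among those in which the first $k-1$ vertices form a face of $\cF_w$. There are at least $c_1xM/2$ choices. Then choose $v_1,\dots,v_k,v_{-k}$ in turn, each uniformly among the at least $c_1d/2$ unused vertices that complete the relevant face to a member of $\cF_w$. Each seed has probability $O(1/Z)$, where $Z=xMd^{k+1}$. The \emph{ends} of the seed are the states $(v_1,\dots,v_k)$ and $(v_{-1},\dots,v_{-k})$.

Let $\cL_0$ be the set of all states of $H[R']$. Let $\cL_{i+1}$ consist of those which, in $H[R']$, have at least $2cd$ children in $\cL_i$.

\begin{claim}\label{cl:alive}
For some permissible pair, both ends of the random seed lie in $\cL_\ell$ with probability at least $1/2$.
\end{claim}

Assume the claim, fix such a pair, and write $\partial=\partial_c$. Repeated use of Lemma~\ref{lem:shrink} shows that $\partial^{\ell+1}\cE$ and $\partial^{\ell+k}\cE$ have size at most $cxM$. So with probability at least $7/8$ the initial state is outside $\partial^{\ell+k}\cE$ and its reverse is outside $\partial^{\ell+1}\cE$. In that case, by~\eqref{eq:hit}, some end lies in $\partial^\ell\cE$ with probability at most $2(k+1)c/c_1\le1/8$. Hence $\Omega(Z)$ seeds have both ends in $\cL_\ell\setminus\partial^\ell\cE$.

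A state in $\cL_i\setminus\partial^i\cE$ has at least $cd$ children in $\cL_{i-1}\setminus\partial^{i-1}\cE$. By Lemma~\ref{lem:random}(iv), at most $2\sqrt d$ of them repeat a vertex of the current path. Extending both ends by $\ell$ steps gives $\Omega(Z)(cd/2)^{2\ell}$ paths, which is enough for a suitable $K$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:alive}]
Suppose not. Then every permissible pair has at least $c_2Z$ seeds with an end outside $\cL_\ell$, for a constant $c_2>0$. We use them to build a large family of states with few children, and show that $\Gamma$ is unlikely to contain a family built in this way.

Call a state \emph{poor} if it has fewer than $3cd$ children in $H[R']$. A state outside $\cL_i$ is either poor or has at least $cd$ children outside $\cL_{i-1}$; for $i=1$ it is poor. Starting from an end outside $\cL_\ell$, extend the seed to a $k$-tree in depth-first order. Poor nodes are leaves. Any other node, known to be outside $\cL_i$, receives two children outside $\cL_{i-1}$, the second after the first has been fully explored. Fresh vertices are available by Lemma~\ref{lem:random}(iv).

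We count only the end and its descendants as nodes, and stop when the tree is complete or has $4\ell$ nodes. The current branch has at most $\ell$ nodes, and more than half of the nodes of each completed subtree are leaves. So at least a quarter of the nodes are poor.

Repeat this construction, starting with $X=\varnothing$ and $R'=R$, until there are at least $s_0=n^2p/\sqrt d$ nodes in total. Before each round, let $X$ consist of all edges used so far that avoid $W$. Let $R'$ consist of the vertices of $R$ with $X$-degree below $K_2s_0/n$, where $K_2=K_2(c)$ is large. Since $|X|=O_k(s_0)$, the pair $(X,R')$ stays permissible.

Let $\cA$ be the family of vertex sets of the nodes found to be poor. The trees are edge-disjoint outside $W$, so
\begin{equation}\label{eq:family}
s_0/4\le|\cA|\le2s_0,\qquad\deg_\cA(v)=O(s_0/n),\qquad\text{each pair lies in $O(1)$ members of $\cA$.}
\end{equation}
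For the final set $R'$, define
\[
\Phi=\min_{H\subseteq\Gamma}\Big(\sum_{J\in\cA}|N_H(J)\cap R'|+p^{k-1}\sum_v\deg_\cA(v)\,|N_{\Gamma-H}(v)\cap R'|\Big).
\]
Taking $H=G-X$ for the final $X$ gives
\begin{equation}\label{eq:small}
\Phi\le|\cA|\,p^k\Big(3cn+\frac{k|R|}{k+1}+kcn\Big)\le|\cA|\,p^k\,(|R'|-cn).
\end{equation}

We next bound the probability of~\eqref{eq:small} for a \emph{fixed} set $R'$ and a \emph{fixed} family $\cA$ satisfying~\eqref{eq:family}. Let $Y_{v,u}$ count the members $J\ni v$ of $\cA$ with $J-v\subseteq N(u)$. Every common neighbour of $J$ that is lost in $H$ is lost through some edge $vu$ of $\Gamma-H$ with $v\in J$. Therefore
\[
\Phi\ge\sum_{J\in\cA}|N(J)\cap R'|-\sum_{(v,u):\,vu\in\Gamma}\big(Y_{v,u}-p^{k-1}\deg_\cA(v)\big)_+.
\]
By~\eqref{eq:family}, $\E Y_{v,u}\le p^{k-1}\deg_\cA(v)=O(\sqrt d)$ and $\operatorname{Var}Y_{v,u}=O(\sqrt d)$. Also, $Y_{v,u}$ is independent of the edge $vu$. Thus
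\[
\E\Phi\ge|\cA|p^k(|R'|-k)-O(n^2pd^{1/4}),
\]
which exceeds the right-hand side of~\eqref{eq:small} by $\Omega(n^2p\sqrt d)$. Adding an edge to $\Gamma$ cannot decrease $\Phi$, and increases it by $O(\sqrt d)$ at most, since the edge may be left out of $H$. By~\eqref{eq:bdd}, the event~\eqref{eq:small} has probability $e^{-\Omega(n^2p)}$. It is decreasing, and it does not depend on the edges meeting $W$.

Call the sequence of seeds and trees, together with $\cA$, a \emph{record}. Give a record with $j$ seeds the weight $(c_2Z)^{-j}$. There are at least $c_2Z$ choices in every round, so the records we can produce have total weight at least $1$.

On the other hand, fix $W$ and $R'$, and expose the edges meeting $W$. We may assume that the vertices of $W$ have degree at most $2np$. There are $e^{O(s_0)}$ choices for the shapes of the trees, the ends used, and the nodes forming $\cA$. For each seed, the number of choices of its vertices times the probability of its edges outside $W$ is $O(Z)$. For each further node the corresponding factor is $np^k=d$. By Harris's inequality, the expected total weight of records in $\Gamma$ satisfying~\eqref{eq:family} and~\eqref{eq:small} is at most
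\[
O(d)^{2s_0}e^{-\Omega(n^2p)}=e^{-\Omega(n^2p)}.
\]
This bound does not involve $G$, and it survives a union bound over the $4^n$ choices of $W$ and $R'$. So w.h.p.\ the total weight is less than $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Apply Lemma~\ref{lem:escape} with $R=R_0$, write its constants as $3\zeta,K,C_1$, and call paths of the form it describes \emph{excursions}. If $x<\log^{-2}n$, one excursion suffices. Otherwise take $\omega\le1$ from Lemma~\ref{lem:connect} for $R_1$ and $\zeta$, and put $y=\omega x^K/4$.

A \emph{$j$-chain} is a $k$-path starting outside $\cE$ that consists of $j$ excursions, consecutive ones being joined by $\ell_0$ steps with interior in $R_1$. Let $s_j$ be its number of steps. Let $\cA_j$ be the set of states outside $\cE$ in which at least $y^jd^{s_j}$ of the $j$-chains end. We show by induction that $|\cA_j|\ge\zeta M$ as long as $y^j\ge n^{-1/(6k)}$. This proves the lemma, since the largest such $j$ is $\Omega(\log n/\log(1/x))$ and the corresponding chains are short.

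Suppose that $|\cA_j|<\zeta M$. If $j>1$, apply Lemma~\ref{lem:connect} to the reverses of the states in $\cA_{j-1}$. Apart from a set $\cE'$ of at most $\zeta M$ states, every state of $G$ is reached from $\cA_{j-1}$ by $\omega d^{\ell_0}$ paths with $\ell_0$ steps and interior in $R_1$. If $j=1$, let $\cE'=\varnothing$. Apply Lemma~\ref{lem:escape} to $\cE\cup\cE'\cup\cA_j$ and concatenate. We obtain at least $4y^jMd^{s_j}$ different $k$-walks ending outside $\cE\cup\cA_j$, each of which is a $j$-chain unless it repeats a vertex.

A first repetition occurs within the last $O(\log\log n)$ steps. As $R_1$ is disjoint from $R_0\cup W$, the two occurrences are at least $k+2$ positions apart. So the $k$-path preceding the second occurrence has a chord. By Lemma~\ref{lem:random}(i) and (v), the number of such walks is at most
\[
n^{o(1)}(\log n)^{O(\log\log n)}pMd^{s_j}\le y^jMd^{s_j}.
\]
Hence at least $3y^jMd^{s_j}$ of the $j$-chains end outside $\cE\cup\cA_j$. There are at most $2M$ states, so this contradicts the definition of $\cA_j$.
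\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}
By Theorem~\ref{thm:ABET} we may assume $p\le n^{-1/(3k)}$. We may also assume that $\alpha$ is small. Choose constants
\[
1/C\ll\zeta\ll1/t_0\ll\eps\ll\beta\ll\rho\ll\gamma\ll\alpha,
\]
where $t_0$ is large enough for Theorem~\ref{thm:reg}. Suppose that $\Gamma$ satisfies the finitely many instances of the preceding lemmas used below. Let $G\subseteq\Gamma$ have minimum degree at least $(\frac k{k+1}+\alpha)np$. Then $V(\Gamma)$ is $(\frac1{k+1}-\alpha+o(1))$-full in $G$.

\medskip\noindent\emph{The absorbing tuples.}
Apply Theorem~\ref{thm:reg} with $R=V(\Gamma)$, and discard at most $k$ clusters so that their number $t$ is divisible by $k+1$. By~\eqref{eq:reduced}, each cluster is non-adjacent to at most $(\frac1{k+1}-\frac\alpha2)t$ clusters. The reduced graph thus has minimum degree at least $kt/(k+1)$, and the Hajnal--Szemer\'edi theorem~\cite{HS} partitions it into copies of $K_{k+1}$. Each cluster is completely joined to at least $\alpha t/2$ of these copies. We may therefore greedily assign each cluster to such a copy so that no copy receives more than $2/\alpha+1$ clusters.

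Choose disjoint random sets $R_0,\dots,R_4$, each containing a $\rho$-fraction of every cluster. By Chernoff's inequality we may assume that they are $(\frac1{k+1}-\frac\alpha2)$-full. Consequently,
\begin{equation}\label{eq:full}
\text{every subset of $R_s$ of size at least $(1-\alpha/8)|R_s|$ is $\big(\tfrac1{k+1}-\tfrac\alpha4\big)$-full.}
\end{equation}

For the $j$-th copy of $K_{k+1}$, let $A_0,\dots,A_k$ be its clusters with $R_0\cup\dots\cup R_4$ removed. Let $B$ be the part of $R_0\cup\dots\cup R_4$ that lies in the clusters assigned to this copy. Keeping one slice of each relevant pair, we obtain an $(\eps^{1/3},\gamma)$-tuple with $|B|=O(\rho/\alpha)|A_0|$. Lemma~\ref{lem:absorb} gives sets $A'_j,B'_j,\cA_j,\cB_j$.

Let $W$ be the set of vertices lying in none of the sets $A'_j$ and $B'_j$. Then $|W|\le2\beta n$. During the construction below, the \emph{free part} of $R_s$ consists of its unused vertices outside $W$.

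\medskip\noindent\emph{A cycle with gaps.}
We choose a sequence of disjoint \emph{pieces}, each with a first and a last state. For $j\le t/(k+1)$, the $j$-th piece is just a pair of disjoint states $a_j\in\cA_j$ and $b_j\in\cB_j$. The gap between them is filled at the end. Each later piece is a path given by Lemma~\ref{lem:cover}, applied to the free parts of $R_0$ and $R_1$ and to the uncovered part of $W$. We stop when fewer than $C_1p^{-2}$ vertices of $W$ are uncovered.

By Corollary~\ref{cor:connect}, applied to reversed states, we may choose $a_1$ so that all but $\zeta M$ states are joined to it by short $k$-paths through the free part of $R_4$. Let $R^{(j)}$ denote the free part of $R_2$ for even $j$, and of $R_3$ for odd $j$. We require the following of the $j$-th piece.
\begin{enumerate}[label=(P\arabic*)]
\item If $j>1$, a short $k$-path with interior in $R^{(j)}$ leads from the last state of the previous piece to its first state. We add this path to the construction.
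\item Its last state is joined to all but $\zeta M$ states by short $k$-paths with interior in $R^{(j+1)}$.
\item Its last state is joined to $a_1$ by a short $k$-path through the free part of $R_4$.
\end{enumerate}
No vertex of $R^{(j)}$ has been used since (P2) was imposed on the previous piece. So, by Corollary~\ref{cor:connect}, these conditions exclude at most $3\zeta M$ states. As $\zeta\ll1/t_0$, both kinds of pieces can be chosen, provided that the free parts remain large enough for~\eqref{eq:full}.

To check this, let $c=c(\alpha,\rho)$ be the constant of Lemma~\ref{lem:cover}. The number of pieces is at most
\[
t+\frac n{\log^2n}+\sum_{i\le2\beta n}\frac{\log(n/i)}{c\log n}=O\Big(\frac{\beta\log(1/\beta)}c\cdot\frac n{\log n}\Big).
\]
Each piece and its connection use at most $2C_0\log n$ vertices. Since $\beta\ll\rho$, all used vertices together with $W$ number less than $\alpha\rho n/16$, as required.

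\medskip\noindent\emph{Filling the gaps.}
Use (P3) to join the last piece to $a_1$. For each $j\le t/(k+1)$, let $B''_j$ be the set of unused vertices of $B'_j$. Apart from $a_j$ and $b_j$, no vertex of $A'_j$ has been used. By Lemma~\ref{lem:absorb}, there is a $k$-path from $a_j$ to $b_j$ in $G[A'_j\cup B''_j]$ that misses at most $p^{-2}$ vertices of this set.

Consecutive paths in the resulting cyclic sequence overlap in a state, and the paths are otherwise disjoint. So they form a $k$-cycle. It misses at most $(C_1+t_0)p^{-2}\le Cp^{-2}$ vertices.
\end{proof}

\end{document}
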